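\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Linear Subgroups of Automorphism Groups of\\
Partially Commutative Groups: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\cSt}{\St^{\mathrm{conj}}}
\newcommand{\Conj}{\operatorname{Conj}}
\newcommand{\Trp}{\operatorname{Tr}_\perp}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lmax}{L^{\mathrm{max}}}

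\begin{document}
\maketitle

\begin{abstract}
Duncan, Kazachkov and Remeslennikov proved that the automorphisms of a
partially commutative group which preserve the subgroups generated by
closed sets of vertices form an arithmetic group, and gave its matrices
and generators. We derive their theorem from two elementary facts. The
corresponding endomorphisms form the multiplicative monoid of an
incidence ring, and each matrix of this ring has a factorisation which
can be read from its entries.
\end{abstract}

\tableofcontents

\subsection*{Glossary of Notation}
\begin{tabular}{@{}l@{\quad---\quad}p{9.3cm}@{}}
$\G$, $X$, $n$ & a finite simple graph, its vertex set, and $|X|$\\
$G$, $G(Y)$ & the partially commutative group of $\G$, and its
  subgroup $\langle Y\rangle$\\
$Y^\perp$ & the vertices equal or adjacent to every vertex of $Y$\\
$\cl(Y)$, $L$ & the set $Y^{\perp\perp}$, and the family of sets $Y$
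  with $Y=\cl(Y)$\\
$[x]$ & the class of vertices having the same closure as $x$\\
$y<_Lx$ & $\cl(y)$ is a proper subset of $\cl(x)$\\
$[\phi]$ & the matrix of $\phi$ on the abelianisation of $G$\\
$\End(L)$ & endomorphisms taking each $G(Y)$, $Y\in L$, into itself\\
$\St(L)$ & automorphisms taking each $G(Y)$, $Y\in L$, onto itself\\
$\cSt(L)$ & automorphisms taking each $G(Y)$, $Y\in L$, onto one of
  its conjugates\\
$\Conj(G)$ & the group generated by elementary conjugating
  automorphisms\\
$R(\Lambda)$ & matrices over $\Lambda$ with row $x$ supported on
  $\cl(x)$, for each $x$\\
$S(\Lambda)$, $S_X$ & elements of $R(\Lambda)$ with invertible
  diagonal blocks, and $S(\ZZ)$
\end{tabular}

\section*{Introduction}
The automorphism groups of partially commutative groups range from the
automorphism group of a free group to $\GL(n,\ZZ)$, and a good deal of
work has gone into locating the part of them which is linear; see
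\cite{Day09,DKR,DR2,DR3}. Duncan, Kazachkov and Remeslennikov
\cite[Theorems 2.4 and 2.12]{DKR} showed that the stabiliser $\St(L)$
of the lattice of closed sets of a graph is isomorphic to an explicit
group $S_X$ of integer matrices, that it is arithmetic, and that it is
generated by three explicit families of automorphisms.

Our purpose is to give a short proof of this result in full
(Theorems \ref{thm:gen} and \ref{thm:main}). The idea is to leave
invertibility until last. If each vertex $x$ is sent to an arbitrary
element of the free Abelian group $G(\cl(x))$ then the relations of $G$
hold automatically. So the \emph{endomorphisms} which respect $L$ are
the elements of a ring of matrices (Proposition \ref{prop:end}), and
$\St(L)$ is its group of units. One matrix identity
(Lemma \ref{lem:factor}) then supplies the image, the generators and
the ambient algebraic group. This replaces several steps of \cite{DKR}:
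the recursive ordering of the vertices, the separate verification for
each family of generators, and the elimination argument in three cases,
with its induction, which is applied both to automorphisms and to
matrices. Of the group $G$ we use nothing but its presentation.

The ingredients have precedents. Day \cite[Section 3.2]{Day09} proved
that the subgroup generated by the short-range Whitehead automorphisms
acts faithfully on the abelianisation, and described its block
structure. That argument begins with generators and inducts on word
length, whereas here the generators have to be found. For a different
subgroup, Day \cite[Section 3]{Day14} builds automorphisms from matrices
by checking the defining relations, as we do. Lemma \ref{lem:comm} is
the analogue for closures of a statement of Duncan and Remeslennikov on
admissible sets \cite[Lemma 2.5]{DR2}. They use that statement in
\cite[Section 3]{DR3} to split elements of a larger stabiliser class by
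class, and Lemma \ref{lem:factor} may be seen as a matrix counterpart of
this splitting; the theorem of \cite{DKR} is quoted there, not reproved.
Incidence rings of preordered sets are classical (see \cite{Haack}), and
Lemma \ref{lem:factor} is a block form of the familiar expression of a
triangular matrix as a product of elementary ones. What is offered here
is the passage through the whole endomorphism monoid, and the economy
which results.

The closing sections apply the theorem to recover the other arithmetic
groups of \cite{DKR}, with no appeal to the classification of
centralisers, and the decomposition $\cSt(L)=\Conj(G)\rtimes\St(L)$ of
\cite[Theorem 2.20]{DKR}. (For a related splitting see \cite{GPR}.) As
in \cite{DKR}, this last application uses a theorem of Laurence. No
other proof in the paper depends on it.

\section{Preliminaries}
\subsection{Graphs and Closed Sets}
Fix a finite simple graph $\G$, with vertex set $X$ of size $n$. For
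$Y\subseteq X$ let $Y^\perp$ consist of the vertices which are equal or
adjacent to every vertex of $Y$, and put $\cl(Y)=Y^{\perp\perp}$. We
write $x$ in place of $\{x\}$. Call $Y$ a \emph{simplex} if
$Y\subseteq Y^\perp$ and \emph{closed} if $Y=\cl(Y)$, and let $L$ be the
family of closed sets.

The operation $\perp$ reverses inclusions and
$Y\subseteq Y^{\perp\perp}$, whence $Y^{\perp\perp\perp}=Y^\perp$. Thus
every set $Y^\perp$, and in particular every closure, is closed. Since
$\cl$ preserves inclusions,
\begin{equation}\label{eq:cl}
x\in Y\in L\quad\text{implies}\quad\cl(x)\subseteq Y.
\end{equation}

\begin{lem}\label{lem:comm}
If $y\in x^\perp$ then $\cl(y)\subseteq\cl(x)^\perp$. In particular
$\cl(x)$ is a simplex.
\end{lem}
\begin{proof}
By \eqref{eq:cl}, $\cl(y)\subseteq x^\perp=\cl(x)^\perp$. For the second
statement take $y=x$.
\end{proof}

The \emph{class} $[x]$ of a vertex $x$ is the set of $y$ with
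$\cl(y)=\cl(x)$, or equivalently with $y^\perp=x^\perp$. Write $y<_Lx$
when $\cl(y)\subsetneq\cl(x)$. By \eqref{eq:cl},
\begin{equation}\label{eq:split}
\cl(x)=[x]\sqcup\{y\in X: y<_Lx\}.
\end{equation}

\subsection{Partially Commutative Groups}
The \emph{partially commutative group} of $\G$ is
\[
G=\langle X\mid xy=yx\text{ for all adjacent }x,y\rangle,
\]
and $G(Y)$ denotes the subgroup generated by $Y\subseteq X$. Maps act on
the right, and $g^h=h^{-1}gh$. For each vertex $y$ the exponent sum in
$y$ is a homomorphism $e_y:G\to\ZZ$. Consequently, if $Y$ is a simplex
then $G(Y)$ is free Abelian with basis $Y$, and its element $g$ equals
$\prod_{y\in Y}y^{e_y(g)}$.

To an endomorphism $\phi$ of $G$ we attach the matrix
\[
[\phi]=\bigl(e_y(x^\phi)\bigr)_{x,y\in X}
\]
by which it acts on row vectors in the abelianisation $\ZZ^X$. Then
$[\phi\psi]=[\phi][\psi]$, so the matrix of an automorphism lies in
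$\GL(n,\ZZ)$.

\subsection{Conjugating Automorphisms}
The following is needed only in Section \ref{sec:conj}. Let $x\in X$ and
let $C$ be a connected component of the graph $\G\setminus x^\perp$.
Conjugating the vertices of $C$ by $x$, and fixing all other vertices,
defines an \emph{elementary conjugating automorphism} $\alpha_C(x)$; its
inverse conjugates the same vertices by $x^{-1}$. These automorphisms
generate a group $\Conj(G)$.

\begin{thm}[Laurence \cite{Laurence}]\label{thm:laurence}
If an automorphism of $G$ sends every vertex to a conjugate of itself
then it belongs to $\Conj(G)$.
\end{thm}

\section{Stabilisers of Closed Sets}
\subsection{Stabilising Automorphisms and Endomorphisms}
\begin{defn}
Let $\St(L)$ be the group of automorphisms $\phi$ of $G$ such that
$G(Y)^\phi=G(Y)$ for all $Y\in L$, and $\cSt(L)$ the group of those such
that $G(Y)^\phi$ is conjugate to $G(Y)$ for all $Y\in L$. Let $\End(L)$
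be the monoid of endomorphisms $\phi$ of $G$ such that
$G(Y)^\phi\subseteq G(Y)$ for all $Y\in L$.
\end{defn}
An automorphism maps a subgroup onto itself exactly when both it and its
inverse map the subgroup into itself. Hence $\St(L)$ is the group of
units of $\End(L)$.

\subsection{Generators for the Stabiliser}
Following \cite{DKR}, consider three families of maps from $X$ to $G$.
That they extend to automorphisms will come out of the proof.
\begin{enumerate}
\item $J$ consists of the maps which send each vertex $x$ to $x$ or to
$x^{-1}$.
\item $V_\perp$ consists of the maps which agree with an automorphism of
$G([x])$ on each class $[x]$ of size at least two, and fix the remaining
vertices.
\item $\Trp$ consists of the maps $\tr_{x,y}$ with $y<_Lx$, where
$\tr_{x,y}$ sends $x$ to $xy$ and fixes the remaining vertices.
\end{enumerate}

A subgroup $K$ of $\GL(n,\CC)$ is a \emph{$\QQ$-defined algebraic group}
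if it is cut out of $\GL(n,\CC)$ by polynomial equations with rational
coefficients. A group is \emph{arithmetic} if, for some $n$ and some
such $K$, it is isomorphic to a subgroup of $K\cap\GL(n,\QQ)$
commensurable with $K\cap\GL(n,\ZZ)$. In each case below we obtain
$K\cap\GL(n,\ZZ)$ itself.

\begin{thm}[{\cite[Theorem 2.4]{DKR}}]\label{thm:gen}
The families $J$, $V_\perp$ and $\Trp$ together generate $\St(L)$, and
this group is arithmetic.
\end{thm}
This is contained in Theorem \ref{thm:main}, which also names the
matrices.

\subsection{A matrix representation of $\End(L)$}
Let $\Lambda$ be $\ZZ$ or $\CC$, and let $R(\Lambda)$ be the set of
matrices $(a_{xy})_{x,y\in X}$ over $\Lambda$ such that
\begin{equation}\label{eq:R}
a_{xy}=0\quad\text{whenever }y\notin\cl(x).
\end{equation}
The relation $y\in\cl(x)$ is reflexive, and transitive by \eqref{eq:cl},
so $R(\Lambda)$ is a ring containing the identity matrix $I$. It is the
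incidence ring of this relation.

\begin{prop}\label{prop:end}
Every map $x\mapsto w_x$ with $w_x\in G(\cl(x))$ for all $x\in X$
extends to an element of $\End(L)$, and every element of $\End(L)$
arises in this way. The map $\phi\mapsto[\phi]$ is an isomorphism from
$\End(L)$ to the multiplicative monoid of $R(\ZZ)$.
\end{prop}
\begin{proof}
If $x$ and $y$ are adjacent then $w_x$ and $w_y$ commute, by
Lemma \ref{lem:comm}. So the map extends to a unique endomorphism, which
lies in $\End(L)$ by \eqref{eq:cl}. Conversely, an element of $\End(L)$
sends $x$ into $G(\cl(x))$, because $\cl(x)$ is closed. As $G(\cl(x))$
is free Abelian on $\cl(x)$, to choose $w_x$ is to choose an integer row
vector supported on $\cl(x)$. Hence the multiplicative map
$\phi\mapsto[\phi]$ is a bijection onto $R(\ZZ)$.
\end{proof}

\subsection{Factorising the matrices}
Number the classes $X_1,\ldots,X_m$ so that
\begin{equation}\label{eq:order}
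x\in X_i,\ y\in X_j\text{ and }y<_Lx\quad\text{imply}\quad i<j,
\end{equation}
for instance by non-increasing size of closure, and list the vertices
class by class. Any such listing will serve, including that of
\cite{DKR}. By \eqref{eq:split}, a matrix $A=(a_{xy})\in R(\Lambda)$ is
upper block-triangular: it has one diagonal block $A_i$ for each class
$X_i$, and outside these blocks $a_{xy}$ vanishes unless $y<_Lx$. Put
\[
S(\Lambda)=\{A\in R(\Lambda):A_i\in\GL(|X_i|,\Lambda)
\text{ for all }i\}.
\]
Then $S(\ZZ)$ is the set $S_X$ of \cite[Section 2.6]{DKR}.

Let $E_{xy}$ be the matrix with $1$ in position $(x,y)$ and $0$
elsewhere.

\begin{lem}\label{lem:factor}
Let $A\in R(\Lambda)$, and let $D_i$ be the matrix which agrees with $A$
on $X_i\times X_i$ and with $I$ elsewhere. Then
\begin{equation}\label{eq:factor}
A=P_m\cdots P_1,\quad\text{where}\quad
P_i=\Bigl(\prod_{x\in X_i,\ y<_Lx}(I+a_{xy}E_{xy})\Bigr)D_i,
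\end{equation}
the bracketed product being taken in any order.
\end{lem}
\begin{proof}
Write all the factors $I+a_{xy}E_{xy}$ and $D_i$, from left to right, as
$I+B_1,\ldots,I+B_t$. Then $A=I+B_1+\cdots+B_t$, so it is enough to show
that $B_rB_s=0$ for $r<s$. Suppose $B_r$ comes from $P_i$ and $B_s$ from
$P_j$, so that $i\ge j$. The non-zero rows of $B_s$ are indexed by
vertices of $X_j$. The columns of $B_r$ indexed by $X_j$ are zero: if
$B_r=a_{xy}E_{xy}$ then the class of $y$ comes after $X_i$, by
\eqref{eq:order}; and if $B_r=D_i-I$ then $i>j$, since $D_i$ is the last
factor of $P_i$. Thus $B_rB_s=0$.
\end{proof}

\begin{cor}\label{cor:units}
The group of units of $R(\Lambda)$ is
$S(\Lambda)=R(\Lambda)\cap\GL(n,\Lambda)$.
\end{cor}
\begin{proof}
A unit lies in $R(\Lambda)\cap\GL(n,\Lambda)$. An element $A$ of this
intersection lies in $S(\Lambda)$, as $\det A=\prod_i\det A_i$. An
element of $S(\Lambda)$ is a unit, because each factor in
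\eqref{eq:factor} is inverted within $R(\Lambda)$ on replacing $a_{xy}$
by $-a_{xy}$, or $A_i$ by $A_i^{-1}$.
\end{proof}

\begin{thm}[{\cite[Theorem 2.12]{DKR}}]\label{thm:main}
The set $S_X$ is a subgroup of $\GL(n,\ZZ)$ and $\phi\mapsto[\phi]$ is
an isomorphism from $\St(L)$ onto $S_X$. The group $\St(L)$ is
arithmetic, and $J\cup V_\perp\cup\Trp$ is a generating set for it.
\end{thm}
\begin{proof}
The isomorphism of Proposition \ref{prop:end} restricts to an
isomorphism between the groups of units, which are $\St(L)$ and, by
Corollary \ref{cor:units}, $S_X$.

The maps in $J$, $V_\perp$ and $\Trp$ extend to elements of $\End(L)$,
by Proposition \ref{prop:end}, and have matrices in $S_X$; so they lie
in $\St(L)$. They generate it by \eqref{eq:factor}: for $A\in S_X$ we
have $I+a_{xy}E_{xy}=[\tr_{x,y}]^{a_{xy}}$, while $D_i$ is the matrix of
an element of $J$ if $|X_i|=1$, and of $V_\perp$ otherwise.

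Finally, Corollary \ref{cor:units} shows that $K=S(\CC)$ is a group,
that it is cut out of $\GL(n,\CC)$ by the equations \eqref{eq:R}, and
that $K\cap\GL(n,\ZZ)=S_X$. Hence $\St(L)$ is arithmetic.
\end{proof}

This finishes the proof of the main theorem. The remaining sections are
applications, in which $K$ continues to denote $S(\CC)$.

\subsection{Restrictions and maximal closures}
A closed set $Y$ is a union of classes. Let $S_Y$ be the set of integer
matrices indexed by $Y$ which satisfy \eqref{eq:R} and whose diagonal
blocks are invertible over $\ZZ$. Let $\St_Y(L)$ be the group of
restrictions to $G(Y)$ of elements of $\St(L)$.

\begin{cor}[{cf.\ \cite[Lemmas 2.14 and 2.15]{DKR}}]
For $Y\in L$, the set $S_Y$ is an arithmetic group isomorphic to
$\St_Y(L)$.
\end{cor}
\begin{proof}
The elements of $K$ which agree with $I$ outside $Y\times Y$ form a
$\QQ$-defined algebraic group $K_Y$, and extension by the identity
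matrix identifies $S_Y$ with $K_Y\cap\GL(n,\ZZ)\le S_X$. For
$\phi\in\St(L)$ the rows of $[\phi]$ indexed by $Y$ are supported on
$Y$, so passing to the $Y\times Y$ submatrix gives a homomorphism
$\St(L)\to S_Y$. This is onto, by the extension just described and
Theorem \ref{thm:main}. Since $x^\phi$ is determined by row $x$ of
$[\phi]$, the kernel consists of those $\phi$ which restrict to the
identity on $G(Y)$.
\end{proof}

Let $\Lmax$ consist of the sets which are maximal under inclusion among
the $\cl(x)$, $x\in X$, and let $\St(\Lmax)$ be the group of
automorphisms taking $G(Y)$ onto itself for all $Y\in\Lmax$. It contains
$\St(L)$. We regard $\Aut(\G)$ as a finite subgroup of $\Aut(G)$. The
next proof uses the well-known device of extracting a permutation from a
non-zero term of a determinant.

\begin{prop}[{cf.\ \cite[Proposition 2.6 and Corollary 2.13]{DKR}}]
Let $F=\Aut(\G)\cap\St(\Lmax)$. Then $\St(\Lmax)=\St(L)F$. This group is
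arithmetic and contains $\St(L)$ with finite index.
\end{prop}
\begin{proof}
Let $\phi\in\St(\Lmax)$, let $[\phi]=(a_{xy})$ and put
$Y_x=\{y:a_{xy}\ne0\}$. Each vertex $x$ lies in a member of $\Lmax$,
which is a simplex. Hence $Y_x$ is a simplex and
$x^\phi=\prod_{y\in Y_x}y^{a_{xy}}$; in particular $[\phi]$ determines
$\phi$. We claim that
\begin{equation}\label{eq:supp}
u\in x^\perp\quad\text{implies}\quad Y_x\subseteq Y_u^\perp.
\end{equation}
If not, there are distinct non-adjacent vertices $y\in Y_x$ and
$v\in Y_u$, and then $v\notin Y_x$ and $y\notin Y_u$. Killing all other
vertices maps $G$ to the free group on $y,v$ and sends the commuting
elements $x^\phi$ and $u^\phi$ to non-trivial powers of $y$ and $v$,
which is impossible.

As $\det[\phi]\ne0$, some permutation $\gamma$ of $X$ has
$x^\gamma\in Y_x$ for all $x$. By \eqref{eq:supp} it takes edges to
edges, so it is an automorphism of the finite graph $\G$. By
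\eqref{eq:supp} again,
$Y_x\subseteq((x^\perp)^\gamma)^\perp=\cl(x)^\gamma$. Thus the
automorphism $\phi\gamma^{-1}$ lies in $\End(L)$. Its matrix is a unit
of $R(\ZZ)$, by Corollary \ref{cor:units}, so
$\phi\gamma^{-1}\in\St(L)$ and $\gamma\in F$. This proves that
$\St(\Lmax)=\St(L)F$.

The finite group $[F]$ of permutation matrices normalises $K$, since
graph automorphisms preserve the relation $y\in\cl(x)$. So $K[F]$ is a
group, and it is $\QQ$-defined, being a finite union of translates of
$K$ by integer matrices. Its intersection with $\GL(n,\ZZ)$ is $S_X[F]$,
the isomorphic image of $\St(\Lmax)$.
\end{proof}

\subsection{The structure of the conjugate-stabiliser}\label{sec:conj}
\begin{thm}[{\cite[Theorem 2.20]{DKR}}]
The group $\cSt(L)$ is the semidirect product $\Conj(G)\rtimes\St(L)$.
\end{thm}
\begin{proof}
Let $\theta\in\cSt(L)$. Each $x^\theta$ is conjugate to some
$u_x\in G(\cl(x))$. Conjugation preserves exponent sums, so
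$[\theta]\in R(\ZZ)\cap\GL(n,\ZZ)=S_X$. By Theorem \ref{thm:main}, the
homomorphism $\theta\mapsto[\theta]$ from $\cSt(L)$ to $S_X$ restricts
to an isomorphism on $\St(L)$. Therefore $\cSt(L)=N\rtimes\St(L)$, where
$N$ is its kernel. If $\theta\in N$ then $u_x$ has the same exponent
sums as $x$, so $u_x=x$. Hence $N\le\Conj(G)$, by
Theorem \ref{thm:laurence}.

For the reverse inclusion let $\alpha=\alpha_C(x)$. As $[\alpha]=I$, we
need only check that $\alpha\in\cSt(L)$. Let $Y\in L$. If $x\in Y$ then
$\alpha$ and $\alpha^{-1}$ both map $G(Y)$ into itself. If
$x\notin Y=Y^{\perp\perp}$ then there is a vertex
$t\in Y^\perp\setminus x^\perp$, and $Y\setminus x^\perp$ lies in the
component of $t$ in $\G\setminus x^\perp$. The vertices of
$Y\cap x^\perp$ are fixed by $\alpha$ and commute with $x$. So $\alpha$
acts on $G(Y)$ as conjugation by $x$ if $t\in C$, and as the identity
otherwise.
\end{proof}

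\end{document}
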